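\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spin}{\mathrm{Spin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Surgery and classification for positive intermediate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analog of the Gromov-Lawson-Stolz classification for $m$-intermediate curvature. If $n\ge 7$ and $(4n-7)/5\le m\le n-1$, then a closed, simply connected $n$-manifold with torsion-free second homology admits positive $m$-intermediate curvature if and only if it is non-spin or has vanishing $\alpha$-invariant. The main tool is a new surgery theorem: positive $m$-intermediate curvature survives surgeries of codimension at least $4n/m-1$, whereas the Gromov-Lawson construction requires codimension $n-m+2$. We also show that the known obstructions coming from the universal cover break down in high dimensions. For example, for every closed manifold $X^d$ with $d\ge 3$, the product $X\times S^{8d-19}$ admits positive $3$-intermediate curvature.
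\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature is preserved by surgeries of codimension at least three, by work of Gromov-Lawson \cite{GL} and Schoen-Yau \cite{SY}. This turns the existence problem into a question about bordism. For simply connected manifolds, the only obstruction is the $\alpha$-invariant of Lichnerowicz and Hitchin \cite{Hitchin}, which is the index in $KO_n$ of the Dirac operator.

\begin{theorem}[Gromov-Lawson \cite{GL}, Stolz \cite{Stolz92}]\label{thm:GLS}
A closed, simply connected manifold $M$ of dimension $n\ge 5$ admits a metric of positive scalar curvature if and only if $M$ is non-spin or $\alpha(M)=0$.
\end{theorem}

The $m$-intermediate curvatures (see Definition \ref{def:Cm}) run from the Ricci curvature at $m=1$ to the scalar curvature at $m=n-1$. They were introduced by Brendle, Hirsch, and Johne, who found the following obstruction.

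\begin{theorem}[Brendle-Hirsch-Johne \cite{BHJ}]\label{thm:BHJ}
If $n\le 7$ and $N^{n-m}$ is closed, then $T^m\times N$ has no metric of positive $m$-intermediate curvature.
\end{theorem}

Mazurowski, Wang, and Yao \cite{MWY} call a closed manifold $M^n$ \emph{$d$-acyclic} if its universal cover has no integral homology in degrees $n-d+1,\dots,n$. They conjectured that an $m$-acyclic manifold of dimension at most $7$ has no metric of positive $m$-intermediate curvature, and proved this for $n\le 5$ and for $n=6$, $m\le 4$. A restriction on the dimension is needed, because Xu \cite{Xu} constructed such metrics on $T^m\times S^{n-m}$ whenever $n(m-2)>m^2-2$. This leaves the question of which manifolds of high dimension carry positive $m$-intermediate curvature.

Our main result is that, for roughly the top fifth of the values of $m$, the answer for simply connected manifolds with torsion-free $H_2$ is the same as for scalar curvature.

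\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\ge 7$ and $\frac{4n-7}{5}\le m\le n-1$. Let $M^n$ be a closed, simply connected manifold with $H_2(M,\Z)$ torsion-free. The following are equivalent:
\begin{enumerate}
\item $M$ admits a metric of positive $m$-intermediate curvature;
\item $M$ admits a metric of positive scalar curvature;
\item $M$ is non-spin, or $M$ is spin and $\alpha(M)=0$.
\end{enumerate}
\end{theorem}

The proof rests on a surgery theorem which holds for every $m\ge 3$. For $3\le m\le n-1$, let $d(n,m)$ be the largest integer $d$ such that either $d\le m-1$ or
\begin{equation}\label{eq:range}
(n-d)(m-2)^2>2(m-1)(2d-m-2).
\end{equation}
Inequality \eqref{eq:range} is equivalent to
\begin{equation}\label{eq:range2}
d<\Big(1-\frac 2m\Big)^2n+\frac{2(m-1)(m+2)}{m^2}.
\end{equation}

\begin{theorem}\label{thm:surgery}
Let $3\le m\le n-1$, and let $M^n$ have positive $m$-intermediate curvature. Suppose $M'$ is obtained from $M$ by surgery on an embedded $S^p\times D^{n-p}$, where $p+1\le d(n,m)$. Then $M'$ admits a metric of positive $m$-intermediate curvature, which agrees with the given metric outside the surgery region. In particular, this holds for surgeries of codimension at least $4n/m-1$, and for surgeries of codimension at least $4$ if $m\ge (4n-7)/5$.
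\end{theorem}

The surgery theorem lets us construct metrics on bundles over an arbitrary base.

\begin{theorem}\label{thm:bundle}
Let $3\le m\le n-1$, and let $X$ be any closed manifold of dimension $d\le d(n,m)$. Let $F^{n-d}$ be a closed Riemannian manifold with non-negative sectional curvature and positive Ricci curvature. Then every bundle over $X$ with fiber $F$ and structure group $\operatorname{Isom}(F)$ admits a metric of positive $m$-intermediate curvature.
\end{theorem}

For $d=m$, inequality \eqref{eq:range} is exactly Xu's condition $n(m-2)>m^2-2$. However, $d(n,m)$ grows linearly with $n$. So the conjecture of \cite{MWY} cannot be extended to high dimensions by replacing $m$-acyclic with $d$-acyclic for any $d$ depending only on $m$.

\begin{corollary}\label{cor:acyclic}
For $3\le m\le n-1$, there are closed $d(n,m)$-acyclic $n$-manifolds with positive $m$-intermediate curvature. Moreover, the following hold for every closed manifold $X^d$ with $d\ge 3$.
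\begin{enumerate}
\item The product $X\times S^k$ admits positive $3$-intermediate curvature for all $k\ge 8d-19$.
\item The product $X\times S^3$ admits positive $m$-intermediate curvature for $\frac 45 d+1\le m\le d+2$.
\end{enumerate}
\end{corollary}

Finally, we obtain existence results for smaller values of $m$ when the manifold is more highly connected.

\begin{corollary}\label{cor:connected}
Let $2\le j\le n-3$, and let $M^n$ be a closed $(j-1)$-connected manifold which bounds a compact $j$-connected manifold. Then $M$ admits positive $m$-intermediate curvature whenever $\frac{4n}{j+2}\le m\le n-1$.
\end{corollary}

\subsection{Further Discussion and Proof Ideas}

We use the definition in \cite{BHJ}.

\begin{defn}\label{def:Cm}
Let $V$ be an $m$-plane tangent to a Riemannian manifold $M^n$. Choose an orthonormal basis $e_1,\dots,e_n$ whose first $m$ vectors span $V$. The \emph{$m$-intermediate curvature} of $V$ is
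\[
C_m(V)=\sum_{i=1}^m\sum_{j=i+1}^n R(e_i,e_j,e_i,e_j).
\]
We write $C_m>0$ if this is positive for every $V$.
\end{defn}

Most work on this condition concerns obstructions and rigidity; see \cite{BHJ,ChenHong,Chen,CKL,MWY}. On the constructive side there are Xu's examples, a gluing theorem of Chow-Johne-Wan \cite{CJW}, and Hoelzel's general form \cite{Hoelzel} of the Gromov-Lawson construction. The last of these applies to a surgery on $S^p$ when the cylinder $\R^{p+1}\times S^{n-p-1}$ has $C_m>0$. This means $p\le m-2$, or codimension at least $n-m+2$. By Theorem \ref{thm:BHJ} this range is optimal for $n\le 7$, since $T^m\times S^{n-m}$ is obtained from $S^n$ by surgeries with $p\le m-1$. It includes codimension $4$ only when $m\ge n-2$.

When $p\ge m-1$, the cylinder contains flat directions spanning an $m$-plane with $C_m=0$, and we need a different neck. We let the surgery sphere $S^p$ grow while its normal sphere $S^k$ shrinks, using the metric
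\[
a(r)^m\,dr^2+a(r)^2h+r^2g_{S^k}.
\]
Here $h$ is a metric on $S^p$, and $a$ increases as $r\to 0$. Planes containing a direction of $S^k$ have $C_m>0$ because that sphere is small. The other planes have $C_m>0$ because the mixed curvature between a growing direction and a shrinking direction is positive.

The difficulty is to close the neck. To fill in $S^p$ by a disk, its radius must change slowly with respect to arclength. But the surgery takes place at a very small scale, so the radius initially grows very fast. If $a=r^{-x}$, its slope is $x\,r^{(m-2)x/2-1}$, which tends to zero as $r\to0$ exactly when $x>2/(m-2)$. The main observation is that \eqref{eq:range} allows us to raise the exponent $x$ from $0$ to just above $2/(m-2)$ while keeping $C_m>0$.

The use of a shrinking sphere against an expanding base comes from Xu's examples \cite{Xu}. Starting a neck through a slow change of cone angle and warping function over many scales is familiar for Ricci curvature; see Hupp-Naber-Wang \cite{HNW}. The bordism argument follows Gromov-Lawson and Stolz, as was done for $p$-curvature by Botvinnik-Labbi \cite{BL}. Bundles with fiber $\CP^2$ were used as generators in spin$^c$ bordism by Botvinnik-Rosenberg \cite{BR}. In contrast with scalar curvature, shrinking the fibers of such a bundle does not by itself give $C_m>0$, so Theorem \ref{thm:bundle} is needed for the generators.

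\begin{rem}
We were not able to remove the assumption on $H_2$, which is used only to find bordism generators. We also do not know whether $d(n,m)$ is optimal in general. If $m\ge (4n-7)/5$ and $m\ge3$, our examples include universal covers of macroscopic dimension $n-3$. The preprint \cite{OpenAI} proves the upper bound $n-2$ under positive scalar curvature alone, so in this range the gap is at most one.
\end{rem}

\subsection{Organization}
Section \ref{sec:pre} collects facts about bordism and intermediate curvature. In Section \ref{sec:surgery} we construct the neck and prove Theorems \ref{thm:surgery} and \ref{thm:bundle}. The Main Theorem is proved in Section \ref{sec:main}, and the two corollaries in Section \ref{sec:cor}.

\section{Preliminaries}\label{sec:pre}

We first record the properties of $d(n,m)$ that will be used.

\begin{lem}\label{lem:d}
Let $3\le m\le n-1$.
\begin{itemize}
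\item[(i)] Inequality \eqref{eq:range} holds whenever $m\le d\le d(n,m)$, and $d(n,m)\le n-2$.
\item[(ii)] Every integer $d\le n-4n/m+2$ satisfies \eqref{eq:range}.
\item[(iii)] If $5m\ge 4n-7$, then $d=n-3$ satisfies \eqref{eq:range}.
\end{itemize}
\end{lem}

\begin{proof}
The first claim in (i) follows from \eqref{eq:range2}. For the second, if $d\ge m$ then \eqref{eq:range} gives $n-d>2(m-1)/(m-2)>2$. For (ii), the right side of \eqref{eq:range2} exceeds $n-4n/m+2$ by $(4n+2m-4)/m^2$. For (iii), the left side of \eqref{eq:range} exceeds the right side by $(m-1)(5m-4n+7)+3$.
\end{proof}

\subsection{Topological Preliminaries}

Let $(W;M,M')$ be a compact cobordism of dimension $n+1$. Wall \cite{Wall} showed that if $(W,M)$ is $j$-connected and $j\le n-3$, then $W$ is obtained from $M\times[0,1]$ by attaching handles of index at least $j+1$. Reading the handles backwards, $M$ is obtained from $M'$ by adding disjoint copies of $S^n$ and performing surgeries of codimension at least $j+1$.

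Write $BT^r=(\CP^\infty)^r$.

\begin{lem}\label{lem:bordism}
Let $B$ be $B\Spin\times BT^r$ or $B\Spin^c\times BT^r$. Let $M$ be a closed, simply connected $B$-manifold of dimension $n\ge 7$ such that $\pi_2(M)\to\pi_2(B)$ is an isomorphism. If $M$ is $B$-bordant to $M'$, then $M$ is obtained from $M'$ by adding spheres and performing surgeries of codimension at least $4$.
\end{lem}

\begin{proof}
Let $W$ be a $B$-bordism. Since $\dim W\ge 8$, surgery below the middle dimension \cite[Section 3]{Kreck} makes $W\to B$ a $4$-connected map. We have $\pi_1(B)=\pi_3(B)=0$. Hence $\pi_1(W)=\pi_3(W)=0$, and $\pi_2(M)\to\pi_2(W)$ is an isomorphism. Thus $(W,M)$ is $3$-connected and Wall's theorem applies.
\end{proof}

For a CW complex $X$, let $T_*(X)\subset\Omega^{\Spin}_*(X)$ be the subgroup represented by compositions $E\to Y\to X$, where $Y$ is a closed spin manifold and $E\to Y$ is an $\HP^2$-bundle with structure group $\operatorname{Isom}(\HP^2)=PSp(3)$. It is the image of a natural transformation of homology theories.

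\begin{theorem}[Stolz \cite{Stolz92,Stolz94}, Kreck-Stolz \cite{KS}]\label{thm:Stolz}
The Atiyah-Bott-Shapiro orientation induces a map
\[
\Omega_*^{\Spin}(X)/T_*(X)\to ko_*(X)
\]
which is an isomorphism after localizing at $2$. If $X$ is a point, it is an isomorphism integrally. In particular, $\ker\alpha=T_*(\mathrm{pt})$.
\end{theorem}

\subsection{Preliminaries on Intermediate Curvature}

The number $C_m(V)$ is the trace of the curvature operator over the orthogonal complement of $\Lambda^2V^\perp$ in $\Lambda^2TM$. Its average over all $V$ at a point is a positive multiple of the scalar curvature.

\begin{lem}\label{lem:diagonal}
Suppose $e_1,\dots,e_n$ is an orthonormal basis such that each $e_i\wedge e_j$ is an eigenvector of the curvature operator, with eigenvalue $K_{ij}$. Then every $C_m(V)$ is a convex combination of the numbers
\[
C_m(I)=\sum_{i<j,\ \{i,j\}\cap I\neq\emptyset}K_{ij},\qquad I\subset\{1,\dots,n\},\quad |I|=m.
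\]
\end{lem}

\begin{proof}
Let $\omega=\sum_J\omega_Je_J$ be a unit simple $(n-m)$-vector representing $V^\perp$. The projection of $e_i\wedge e_j$ to $\Lambda^2V^\perp$ has squared norm $|\iota_{e_i}\iota_{e_j}\omega|^2=\sum_{J\ni i,j}\omega_J^2$. Therefore
\[
C_m(V)=\sum_{i<j}K_{ij}\Big(1-\sum_{J\ni i,j}\omega_J^2\Big)=\sum_J\omega_J^2\,C_m(J^c).\qedhere
\]
\end{proof}

We will apply this to doubly warped products
\[
dt^2+a(t)^2h+b(t)^2g_{S^k},
\]
where $h$ has constant curvature $\kappa\in\{0,1\}$ and $g_{S^k}$ is the unit round metric. We label the $t$-direction by $0$, the directions of $h$ by $T$, and those of $S^k$ by $S$. The curvature operator is diagonal in any adapted basis, with eigenvalues
\begin{equation}\label{eq:warped}
K_{0T}=-\frac{a''}{a},\quad K_{0S}=-\frac{b''}{b},\quad K_{TS}=-\frac{a'b'}{ab},\quad K_{TT}=\frac{\kappa-(a')^2}{a^2},\quad K_{SS}=\frac{1-(b')^2}{b^2}.
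\end{equation}

Next we consider bundles with small fibers.

\begin{lem}\label{lem:collapse}
Let $F^k$ be closed, with non-negative sectional curvature and positive Ricci curvature. Let $(X,g_X)$ be closed, and suppose there is a function $w>0$ on $X$ such that
\begin{equation}\label{eq:weighted}
C_m^X(V)-k\,w^{-1}\tr_V\nabla^2w>0
\end{equation}
for every $m$-plane $V$ tangent to $X$. (This is no condition if $\dim X<m$.) Then every bundle $E\to X$ with fiber $F$ and structure group $\operatorname{Isom}(F)$ admits a metric with $C_m>0$.
\end{lem}

\begin{proof}
Choose a connection and form the submersion metric $g_\eps=g_X+\eps^2w^2g_F$. Identify the Euclidean bundles $(TE,g_\eps)$ with one another by rescaling vertical vectors. The fibers are umbilic with normal curvature vector $-\nabla\log w$, and the integrability tensor satisfies $|A|=O(\eps)$ and $|\nabla A|=O(1)$. By O'Neill's formulas \cite[9.28, 9.29]{Besse}, the curvature tensor of $g_\eps$ is
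\[
\eps^{-2}w^{-2}R_F+R'_\eps,
\]
where $R_F$ is the curvature tensor of $F$ extended by zero, and $R'_\eps$ is bounded as $\eps\to0$. The same formulas show that the horizontal sectional curvatures converge to those of $X$. They also show that the curvature of a plane spanned by a horizontal unit vector $e$ and a vertical vector converges to $-w^{-1}\nabla^2w(e,e)$. So on horizontal $m$-planes, the intermediate curvature of $R'_\eps$ converges uniformly to the left side of \eqref{eq:weighted}.

The tensor $R_F$ has non-negative sectional curvature. Its intermediate curvature on $V$ is therefore at least its Ricci curvature on any unit vector in $V$. This is non-negative, and it vanishes for all such vectors only if $V$ is horizontal.

Since $R_\eps'$ is bounded, it follows that $C_m>0$ on a fixed neighborhood of the set of horizontal planes for all small $\eps$. On the compact complement of this neighborhood, the term $\eps^{-2}w^{-2}R_F$ dominates.
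\end{proof}

\section{The Surgery Theorem}\label{sec:surgery}

Fix $3\le m\le n-1$ and $0\le p\le d(n,m)-1$, and put $k=n-p-1$. By Lemma \ref{lem:d}(i), we have $k\ge 2$, and
\begin{equation}\label{eq:k}
k(m-2)^2>2(m-1)(2p-m)\qquad\text{if } p\ge m-1.
\end{equation}

\subsection{The Model Neck}

Let $r_0>0$ and write $r=r_0e^{-\tau}$. A dot denotes $d/d\tau$. Given a function $u(\tau)$ and a $p$-dimensional metric $h$, define
\begin{equation}\label{eq:neck}
G_h=e^{mu}dr^2+e^{2u}h+r^2g_{S^k},\qquad x=\dot u,\qquad \nu=\frac{e^{-mu/2}}{r},\qquad x_*=\frac{2}{m-2}.
\end{equation}

\begin{prop}\label{prop:neck}
There are constants $\delta,c>0$ and a smooth function $u\colon\R\to(0,\infty)$, all independent of $r_0$, with the following properties.
\begin{itemize}
\item[(i)] The function $x$ is positive and non-decreasing, and $u=e^{\delta\tau}$ wherever $u\le 3$.
\item[(ii)] For large $\tau$, the function $x$ is equal to a constant $x_1>x_*$.
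\item[(iii)] If $h$ is flat, then $G_h$ satisfies $C_m\ge c\,x\,\nu^2$.
\end{itemize}
\end{prop}

\begin{proof}
For small $\delta>0$, choose a smooth function $x$ with $0\le\dot x\le\delta x$ which equals $\delta e^{\delta\tau}$ until it reaches the value $x_*$, and which is eventually equal to a constant $x_1\in(x_*,x_*+\delta)$. Put $u=\int_{-\infty}^\tau x$. Then (i) and (ii) hold if $3\delta<x_*$. Integrating $\dot x\le\delta x$ gives
\begin{equation}\label{eq:ux}
u\ge x/\delta.
\end{equation}

Introduce the arclength $t$ by $dt=-e^{mu/2}dr$. Then $\bd_t=\nu\,\bd_\tau$ and $\dot\nu=(1-\frac m2x)\nu$. Write $\theta=x/x_*$. Applying \eqref{eq:warped} with $a=e^u$, $b=r$ and $\kappa=0$, we get
\begin{gather*}
K_{0T}=-\big(\dot x+x(1-\theta)\big)\nu^2,\qquad K_{0S}=-\frac m2x\,\nu^2,\qquad K_{TS}=x\,\nu^2,\\
K_{TT}=-x^2\nu^2,\qquad K_{SS}=(e^{mu}-1)\,\nu^2.
\end{gather*}
By Lemma \ref{lem:diagonal}, it suffices to bound $C_m(I)$ for sets $I$ of $m$ coordinate directions. There are three cases.

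\textbf{Case 1: $I$ contains an $S$-direction.} Since $k\ge2$, the sum $C_m(I)$ contains at least one term $K_{SS}$. By \eqref{eq:ux}, each such term is at least $mx\nu^2/\delta$. All other terms are bounded in absolute value by $Cx\nu^2$, with $C$ independent of $\delta\le1$. Hence $C_m(I)\ge x\nu^2$ for small $\delta$.

If $p\le m-2$, this is the only case. So assume $p\ge m-1$, and let
\[
N=\binom p2-\binom{p-m+1}{2}=\frac{(m-1)(2p-m)}{2}
\]
be the number of pairs of $T$-directions which meet a given set of $m-1$ of them. Inequality \eqref{eq:k} says that $k>Nx_*^2$. Moreover, $Nx_*-p=m(p-m+1)/(m-2)\ge0$. Therefore
\begin{equation}\label{eq:chain}
\frac{k}{x_*}>Nx_*\ge p.
\end{equation}

\textbf{Case 2: $I$ consists of the $0$-direction and $m-1$ of the $T$-directions.} Then
\[
C_m(I)=pK_{0T}+kK_{0S}+(m-1)kK_{TS}+NK_{TT}.
\]
Since $m-1-\frac m2=1/x_*$ and $\dot x\le \delta x$, we obtain
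\[
\frac{C_m(I)}{x\nu^2}\ge(1-\theta)\Big(\frac{k}{x_*}-p\Big)+\theta\Big(\frac{k}{x_*}-Nx_*\Big)-p\delta.
\]

\textbf{Case 3: $I$ consists of $m$ of the $T$-directions.} At most $mp$ pairs of $T$-directions meet $I$. Thus $C_m(I)\ge mK_{0T}+mkK_{TS}+mpK_{TT}$, and so
\[
\frac{C_m(I)}{mx\nu^2}\ge(1-\theta)(k-1)+\theta(k-px_*)-\delta.
\]

In Cases 2 and 3, when $\delta=0$ the right side is positive for all $\theta\in[0,1]$, by \eqref{eq:chain} and $k\ge2$. We have $0<\theta<1+\delta/x_*$, so both expressions have a positive lower bound when $\delta$ is small. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:surgery}}

Let $g$ be the metric on $M$. The given embedding frames the normal bundle of $S^p$, and by polar decomposition we may assume the framing is orthonormal. The normal exponential map identifies a neighborhood of $S^p$ with a neighborhood of $S^p\times\{0\}$ in $S^p\times\R^{k+1}$. Let $r$ be the radial coordinate on $\R^{k+1}$, and let $h_0$ be the induced metric on $S^p$. Then
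\[
g=g_0+\gamma,\qquad g_0=dr^2+h_0+r^2g_{S^k},
\]
where $\gamma$ is a smooth tensor which vanishes along $S^p$.

Fix $u$ as in Proposition \ref{prop:neck}. We will choose a small radius $r_1$, and then $r_0\ll r_1$. We describe the new metric in the order of decreasing $r$.

\smallskip
\textbf{Step 1: starting the neck.} On the region $\{r\le r_1,\ u\le 2\}$ we have $u=(r_0/r)^\delta$. Let $\beta$ be a smooth cutoff function which equals $1$ on $(-\infty,1]$ and vanishes near $[2,\infty)$. We claim that
\[
\tilde g=G_{h_0}+\beta(u)\gamma
\]
has $C_m>0$ on this region if $r_1$ is small, independently of $r_0$. The constants $C,c'>0$ below do not depend on $r_0$ or $r_1$.

Fix a point at radius $r$. Use normal coordinates for $h_0$ and Euclidean coordinates on $\R^{k+1}$, and dilate all lengths by $1/r$. Let $g_E$ be the Euclidean metric, and let $\|\cdot\|$ denote the norm of the $2$-jet at the chosen point. Write $g=g_E+E$. Write $g_E+U$ for the metric \eqref{eq:neck} formed with the flat metric of the normal coordinates in place of $h_0$. Then
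\[
\|E\|+\|\gamma\|\le Cr,\qquad \|U\|\le Cu,\qquad \|G_{h_0}-g_0-U\|\le Cur.
\]
Here $x=\delta u$ and $r\nu\ge e^{-m}$, so Proposition \ref{prop:neck}(iii) shows that $g_E+U$ has $C_m\ge c'u$.

For an $m$-plane $V$, let $\Gamma(\cdot)$ denote $C_m(V)$ as a function of the $2$-jet of the metric. It is smooth on the positive definite jets, uniformly in $V$. All jets which occur here, and their convex combinations, lie in a fixed compact set of positive definite jets. Hence
\[
|\Gamma(g_E+E+U)-\Gamma(g_E+E)-\Gamma(g_E+U)+\Gamma(g_E)|\le C\|E\|\,\|U\|\le Cur.
\]
Next, $\tilde g=g+(G_{h_0}-g_0)+(\beta(u)-1)\gamma$, and the last term is supported where $u\ge1$. It follows that $\|\tilde g-(g_E+E+U)\|\le Cur$. Since $\Gamma(g_E)=0$ and $\Gamma(g_E+E)>0$, we conclude that
\[
\Gamma(\tilde g)\ge c'u-Cur.
\]
This is positive for $r\le r_1$ if $r_1$ is small, which proves the claim. Fix such an $r_1$.

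On $\{r_1/2\le r\le r_1\}$, the metric $\tilde g$ converges smoothly to $g$ as $r_0\to0$. So for small $r_0$ we can use a fixed cutoff to interpolate between $g$ and $\tilde g$ there, keeping $C_m>0$. Near $\{u=2\}$, the new metric is exactly $G_{h_0}$.

\smallskip
\textbf{Step 2: making the sphere round.} Let $u(\tau_1)=2$, and let $h_1$ be the unit round metric on $S^p$. On an interval $[\tau_1,\tau_2]$, choose a smooth path of metrics $h(\tau)$ on the segment from $h_0$ to $h_1$, equal to $h_0$ near $\tau_1$ and to $h_1$ near $\tau_2$. By taking $\tau_2$ large, we can make $\dot h$ and $\ddot h$ as small as we wish. On this interval we use the metric $G_{h(\tau)}$.

This metric is a warped product with fiber $S^k$ and warping function $r$, over the base metric $\nu^{-2}d\tau^2+e^{2u}h(\tau)$. At a given point, dilate lengths by $\nu$ and use normal coordinates for $h(\tau)$. Each derivative along $S^p$ then carries a factor $(e^u\nu)^{-1}$. Thus, when $e^u\nu\ge1$, the curvature tensor differs from that of the model with flat $h$ by at most
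\[
C\big(|\dot h|+|\ddot h|+(e^u\nu)^{-1}\big)\,\nu^2,
\]
where $C$ is independent of $\tau_2$ and $r_0$. The model has $C_m\ge 2c\delta\nu^2$ for $\tau\ge\tau_1$.

First fix $\tau_2$ so large that the first two error terms contribute less than $c\delta\nu^2$. Now
\begin{equation}\label{eq:slope}
e^u\nu=r_0^{-1}e^{\tau-u/x_*}
\end{equation}
tends to infinity uniformly on $[\tau_1,\tau_2]$ as $r_0\to0$. So for small $r_0$ we have $C_m>0$ on this interval. Fix such an $r_0$.

\smallskip
\textbf{Step 3: reducing the slope.} For $\tau\ge\tau_2$ we use $G_{h_1}$. By \eqref{eq:warped}, passing from a flat metric to $h_1$ increases $K_{TT}$ and leaves the other eigenvalues unchanged. So $C_m>0$ for all $\tau\ge\tau_2$. Since $\dot u=x_1>x_*$ for large $\tau$, equation \eqref{eq:slope} shows that
\begin{equation}\label{eq:decay}
e^u\nu\to0\qquad\text{as }\tau\to\infty.
\end{equation}

\smallskip
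\textbf{Step 4: closing the neck.} Take $\tau_3$ large, and let $a_0,b_0,\nu_0$ be the values of $e^u,r,\nu$ at $\tau_3$. We may assume $b_0\le a_0$. Write the metric as $dt^2+a^2h_1+b^2g_{S^k}$, with $t=0$ at $\tau_3$, and put $s=t/a_0$.

For $\tau\ge\tau_3$, the function $\nu$ is decreasing, and
\[
\frac{d\tau}{ds}=a_0\nu,\qquad \frac{d^2\tau}{ds^2}=\Big(1-\frac m2x_1\Big)(a_0\nu)^2.
\]
By \eqref{eq:decay}, we have $a_0\nu_0\to0$ as $\tau_3\to\infty$. Hence $\tau-\tau_3$ tends to zero in $C^2$ as a function of $s\in[0,1]$. The same is true of $\log(a/a_0)=x_1(\tau-\tau_3)$ and $\log(b/b_0)=-(\tau-\tau_3)$.

Multiply these two functions by a fixed cutoff which is $1$ near $s=0$ and $0$ near $s=1$. By \eqref{eq:warped}, as $\tau_3\to\infty$ the resulting metric satisfies
\[
a_0^2K_{TT}=1+o(1),\qquad a_0^2K_{SS}\ge 1+o(1),\qquad a_0^2\big(|K_{0T}|+|K_{0S}|+|K_{TS}|\big)=o(1).
\]
Since $m\ge3$, every set $I$ of $m$ coordinate directions contains either an $S$-direction or two $T$-directions. So $C_m(I)$ contains a term $K_{SS}$ or $K_{TT}$, and it is positive for large $\tau_3$.

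Near $s=1$ the metric is the cylinder $dt^2+a_0^2h_1+b_0^2g_{S^k}$. We attach $D^{p+1}\times S^k$ with a product metric. The second factor has radius $b_0$. The first is a rotationally symmetric disk with a cylindrical collar of radius $a_0$, whose warping function is concave and has $|a'|<1$ away from the center, and which is round near the center. (If $p=0$, it is an interval.) All eigenvalues of the curvature operator are non-negative, and $K_{TT}$ and $K_{SS}$ are positive. So again $C_m>0$.

The resulting manifold is $M'$. The last sentence of the theorem follows from Lemma \ref{lem:d}(ii) and (iii), applied with $d=p+1$. \qed

\begin{rem}\label{rem:equivariant}
Suppose a compact group acts isometrically on $M$, and acts on the given $S^p\times D^{k+1}$ through an orthogonal representation on the second factor. The orthonormal framing and the exponential map are then equivariant, $\gamma$ is invariant, and all cutoffs are radial. So the new metric on $M'$ is invariant.
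\end{rem}

\subsection{Proof of Theorem \ref{thm:bundle}}

Put $l=n-d\ge2$. Choose a handle decomposition $D^d=X_0\subset X_1\subset\dots\subset X_q=X$. After smoothing corners, let
\[
M_j=\bd(X_j\times D^{l+1}),
\]
with $O(l+1)$ acting on the disk. Then $M_0=S^n$ with a linear action, and $M_q=X\times S^l$.

Attaching a handle of index $i\ge1$ to $X_j$ changes $M_j$ by an equivariant surgery on a sphere $S^{i-1}\subset\bd X_j\times\{0\}$. This sphere has normal bundle $S^{i-1}\times(\R^{d-i}\oplus\R^{l+1})$, and $i\le d\le d(n,m)$. A handle of index $0$ adds a copy of $M_0$. Starting from the round metric, Theorem \ref{thm:surgery} and Remark \ref{rem:equivariant} therefore give an $O(l+1)$-invariant metric with $C_m>0$ on $X\times S^l$.

At each point, the isotropy group $O(l)$ acts trivially on $TX$ and by its standard representation on $TS^l$. So an invariant metric has the form $g_X+w^2g_{S^l}$ for a function $w>0$ on $X$. The intermediate curvature of a plane $V$ tangent to $X$ is
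\[
C_m^X(V)-l\,w^{-1}\tr_V\nabla^2w.
\]
Thus \eqref{eq:weighted} holds with $k=l$, and Lemma \ref{lem:collapse} completes the proof. \qed

\section{Proof of the Main Theorem}\label{sec:main}

The implication (1)$\Rightarrow$(2) follows by averaging, and (2)$\Rightarrow$(3) is the theorem of Lichnerowicz and Hitchin. We prove (3)$\Rightarrow$(1). By Theorem \ref{thm:GLS}, we may assume $m\le n-2$. Note that $m\ge5$.

By Theorem \ref{thm:surgery}, the condition $C_m>0$ is preserved by surgeries of codimension at least $4$. So by Lemma \ref{lem:bordism}, it suffices to find one manifold with $C_m>0$ in the appropriate bordism class of $M$.

\subsection{Generators for Spin$^c$ Bordism}

Call a closed manifold \emph{fibered} if each component is a bundle whose fiber $F$ is a product of complex and quaternionic projective spaces, with $\dim F\ge4$ and structure group $\operatorname{Isom}(F)$. In any bordism group, the classes represented by fibered manifolds form a subgroup.

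\begin{lem}\label{lem:fibered}
Every fibered manifold of dimension $n$ or $n-2$ admits a metric with $C_m>0$.
\end{lem}

\begin{proof}
Let the fiber have dimension $k\ge4$ and the base have dimension $d\le n-4$. If $d<m$, apply Lemma \ref{lem:collapse}. If $d\ge m$, Lemma \ref{lem:d}(iii) gives
\[
k(m-2)^2>3(m-2)^2>2(m-1)(2n-8-m)>2(m-1)(2d-m-2).
\]
So $d\le d(d+k,m)$, and Theorem \ref{thm:bundle} applies.
\end{proof}

\begin{prop}\label{prop:spinc}
For $q\ge5$ and $r\ge0$, every class in $\Omega_q^{\Spin^c}(BT^r)$ is represented by a fibered manifold. If $r=0$, the same holds for all $q\ge3$.
\end{prop}

\begin{proof}
First let $r=0$. We regard a spin$^c$ structure on $Y$ as a complex line bundle $L$ together with a spin structure on $TY\oplus L$. Write
\[
\operatorname{ind}(Y)=\int_Y\hat A(Y)\,e^{c_1(L)/2}\in\Z.
\]
Let $H\to\CP^1$ be the hyperplane bundle. Let $\Omega'_q$ be the bordism group of manifolds $Y$ equipped with a map $f\colon Y\to\CP^1$ and a spin structure on $TY\oplus f^*H$.

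We claim that each spin$^c$ manifold $Y$ is bordant to $Y'\sqcup E$, where $Y'$ comes from $\Omega'_q$, and $E$ is fibered with $\operatorname{ind}(E)=0$. Choose a section $(s_0,s_1)$ of $L\oplus L$ transverse to zero, with zero set $Z$. Let
\[
Y'=\{(y,[z_0:z_1])\in Y\times\CP^1:\ z_0s_1(y)=z_1s_0(y)\}
\]
be the blow-up of $Y$ along $Z$, and let $f\colon Y'\to\CP^1$ be the projection. Over $Y\setminus Z$, the section identifies $L$ with $f^*H$.

The spin structure on $TY'\oplus f^*H$ over $Y\setminus Z$ extends to $Y'$. Indeed, this can be checked over a normal $4$-disk to $Z$. The bundle is spin on the blown-up disk, because both summands have odd degree on the exceptional sphere, and its spin structure on the boundary $S^3$ is unique.

By cutting and pasting, $[Y]-[Y']$ is represented by the union $E$ of a tubular neighborhood of $Z$ and its blow-up with the opposite orientation. Up to orientation, $E$ is the $\CP^2$-bundle $\mathbb P(L\oplus L\oplus\C)\to Z$, and its line bundle has degree $\pm1$ on the fibers. The Dirac operators on the fibers are thus the Dolbeault operators of $\mathcal O(-1)$ or $\mathcal O(-2)$, which have no cohomology. So $\operatorname{ind}(E)=0$ by the index theorem for families. This proves the claim.

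The Thom space of $H$ is $\CP^2$, so transversality identifies $\Omega'_q$ with $\widetilde\Omega^{\Spin}_{q+2}(\CP^2)$. The reduced part of $T_{q+2}(\CP^2)$ corresponds to a subgroup $T'\subset\Omega'_q$. It is represented by $\HP^2$-bundles on which $f$ factors through the base. These manifolds are fibered. They have index zero, because their fibers are spin with positive scalar curvature and the line bundle comes from the base.

After inverting $2$, the space $\CP^2$ is stably a wedge of spheres. So Theorem \ref{thm:Stolz} applies to $\CP^2$ both at $2$ and away from $2$, and gives
\[
\Omega'_q/T'\cong\widetilde{ko}_{q+2}(\CP^2)\cong ku_q.
\]
The second isomorphism is Wood's equivalence $ko\wedge\CP^2\simeq\Sigma^2ku$.

If $q$ is odd, this group vanishes, and the claim shows that every class is represented by a fibered manifold. If $q$ is even, the group is infinite cyclic, and $\operatorname{ind}$ defines a homomorphism from it to $\Z$. Apply the claim to the complex manifold $Y=(\CP^1)^{q/2}$, which has index $1$. The corresponding $Y'$ also has index $1$, so it generates $\Omega'_q/T'$. Since $q\ge4$, the manifold $Y$ is fibered. Hence the spin$^c$ bordism class $[Y']=[Y]-[E]$ is represented by a fibered manifold. This proves the case $r=0$.

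For general $r$, recall that spin$^c$ bordism is complex oriented. So $\Omega_q^{\Spin^c}(BT^r)$ is generated by manifolds $Y\times P$, where $Y$ is a spin$^c$ manifold mapped to a point and $P\subset BT^r$ is a product of complex projective spaces. If $\dim P\ge4$, then $Y\times P$ is fibered over $Y$. Otherwise $\dim Y\ge3$, so we can take $Y$ to be fibered, and then $Y\times P$ is fibered as well.
\end{proof}

\subsection{The Non-spin Case}

Suppose $M$ is non-spin, with $H_2(M,\Z)\cong\Z^r$. Since $w_2(M)\neq0$, there is a basis $x_1,\dots,x_r$ of $H^2(M,\Z)$ such that $x_1$ reduces to $w_2(M)$. This gives a structure
\[
M\to B\Spin^c\times BT^{r-1}
\]
which induces an isomorphism on $\pi_2$. By Proposition \ref{prop:spinc} and Lemma \ref{lem:fibered}, $M$ is bordant to a manifold with $C_m>0$. Lemma \ref{lem:bordism} and Theorem \ref{thm:surgery} now give a metric with $C_m>0$ on $M$.

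\subsection{The Spin Case}

Suppose $M$ is spin with $\alpha(M)=0$. A basis of $H^2(M,\Z)$ gives a structure $M\to B\Spin\times BT^r$ which induces an isomorphism on $\pi_2$. As before, the following proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}
Every class in $\Omega_n^{\Spin}(BT^r)$ whose underlying manifold has $\alpha=0$ is represented by a manifold with $C_m>0$.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=0$, the class is represented by an $\HP^2$-bundle by Theorem \ref{thm:Stolz}, and Lemma \ref{lem:fibered} applies.

Let $r\ge1$. Since $\CP^\infty$ is the Thom space of its hyperplane bundle, there is an exact sequence
\[
\Omega_n^{\Spin}(BT^{r-1})\longrightarrow\Omega_n^{\Spin}(\CP^\infty\times BT^{r-1})\overset{\sigma}{\longrightarrow}\Omega_{n-2}^{\Spin^c}(BT^{r-1}).
\]
Here $\sigma$ takes the zero set of a transverse section of the first line bundle. Let $\xi$ be a class with $\alpha(\xi)=0$. Since $n-2\ge5$, Proposition \ref{prop:spinc} and Lemma \ref{lem:fibered} show that $\sigma(\xi)$ is represented by a spin$^c$ manifold $(Z,L)$ over $BT^{r-1}$ with $C_m>0$.

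Consider the $S^2$-bundle $E=S(L\oplus\R)\to Z$. By Lemma \ref{lem:collapse} with $w=1$, it admits a metric with $C_m>0$. It bounds the spin manifold $D(L\oplus\R)$, so $\alpha(E)=0$. Equip $E$ with the map to $BT^{r-1}$ pulled back from $Z$, and with the line bundle dual to the section of north poles. This section has normal bundle $L$, so $\sigma[E]=\sigma(\xi)$ for the appropriate orientation of $E$.

Hence $\xi-[E]$ comes from $\Omega_n^{\Spin}(BT^{r-1})$ and has $\alpha=0$. By induction it is represented by a manifold with $C_m>0$, and therefore so is $\xi$.
\end{proof}

\section{Acyclic and Highly Connected Manifolds}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:acyclic}]
Let $d=d(n,m)$, and let $X^d$ be closed and aspherical, for instance a torus. By Theorem \ref{thm:bundle}, the product $X\times S^{n-d}$ admits a metric with $C_m>0$. Its universal cover is homotopy equivalent to $S^{n-d}$, so the product is $d$-acyclic.

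Statements (1) and (2) also follow from Theorem \ref{thm:bundle}. For $m=3$ and $n=d+k$, inequality \eqref{eq:range} reads $k>8d-20$. For $n=d+3$, the hypothesis of Lemma \ref{lem:d}(iii) reads $5m\ge4d+5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:connected}]
Let $M=\bd W$ with $W$ compact and $j$-connected. Then $(W,M)$ is $j$-connected. By Wall's theorem, $M$ is obtained from a disjoint union of spheres by surgeries of codimension at least $j+1$. Our assumptions give $j+1\ge4n/m-1$ and $m>4$. So Theorem \ref{thm:surgery} applies to each of these surgeries, starting from the round metrics.
\end{proof}

\end{document}
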